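\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\F}{\mathcal F}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\title{\bf Gaps among the face vectors of flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each fixed dimension $\ge2$, recognising the face vectors of flag
complexes is shown to be NP-hard under randomised reductions. Hence
flag complexes have no Kruskal--Katona type characterisation, unless
$\NP=\coNP$. Moreover, a Cohen--Macaulay flag complex is constructed
whose $h$-vector is not the face vector of any flag complex, which
disproves a conjecture of Constantinescu and Varbaro.
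\end{abstract}

\section{Background.}

The {\sl clique vector\/} of a graph lists its numbers of vertices,
edges, triangles, and larger complete subgraphs. The cliques form a
simplicial complex, and the complexes arising in this way are called
{\sl flag}. This article concerns an old question: which integer
vectors are clique vectors of graphs, or, equivalently, face vectors
of flag complexes?

For arbitrary simplicial complexes the answer is the Kruskal--Katona
theorem. Frankl, F\"uredi, and Kalai \cite{FFK} gave a similar answer
for coloured complexes, and Frohmader \cite{F1} proved that their
conditions are necessary for flag complexes. They are not sufficient.
Further restrictions are due to Lov\'asz and Simonovits \cite{LS},
Razborov \cite{Ra}, Reiher \cite{Re}, and Frohmader \cite{F2}, who
also gave a general construction \cite{F3}. Still, as Zheng's survey
\cite{Z} records, not even a conjectural `flag Kruskal--Katona
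theorem' has emerged.

The classical characterisations share one feature: in a fixed
dimension, they can be tested in time polynomial in the number of
digits of the vector. Nevo \cite{N} proposed computational complexity
as a yardstick for problems of this kind, in the setting of polytopes
and spheres. By that yardstick, the question has a negative answer. I
show that, unless $\NP=\coNP$, no list of conditions whose violations
have short certificates describes the clique vectors. This holds
already for the numbers of vertices, edges, and triangles in $K_4$
free graphs.

\smallskip
A second question, also discussed in \cite[section~3]{Z}, concerns
$h$-vectors. Each clique vector is the $h$-vector of some
Cohen--Macaulay flag complex \cite{CN,CV}. Constantinescu and Varbaro
\cite{CV} conjectured the converse. Together with Caviglia \cite{CCV},
they proved that such an $h$-vector at least is the face vector of a
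simplicial complex. I give a counterexample to the conjecture, with 27
vertices.

\smallskip
The strategy resembles that of Backelin \cite{B}. He determined the
triangle free graphs for which a linear inequality of Radziszowski and
Kreher is tight, along with some for which it is almost tight, by
following the invariant when a well chosen vertex and its
neighbourhood are split off. He concluded that certain parameter
values, although permitted by the inequality, belong to no graph.
Here gaps are found near Tur\'an's bound, where they
turn out to be intricate enough to encode quadratic congruences. The
passage from an NP-complete problem to such congruences is due to
Manders and Adleman \cite{MA}. I need a variant of it, and include a
proof.

\section{Concepts and notation.}

\subsection{Graphs.}
All graphs are finite and simple. The number of edges of $G$ is
$e(G)$. The {\sl link\/} $\lk v$ of a vertex is the subgraph induced
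on its neighbours, and its {\sl valency\/} $d(v)=d_G(v)$ is the number
of these. Let $c_i(G)$ be the number of cliques with $i$ vertices, and
put
\[ C(G;t)=\sum_{i\ge0}c_i(G)\,t^i . \]
Let $\F_m$ be the set of all vectors $(c_1(G),\dots,c_m(G))$, where
$G$ has clique number $m$. Thus $\F_m$ is the set of face vectors of
flag complexes of dimension $m-1$.

Throughout, an integer $m\ge3$ is fixed, and {\sl the constants
implied by $O(\cdot)$ depend on $m$ only}. The elementary symmetric
functions are denoted $\sigma_2,\sigma_3,\dots$. If
$u=(u_1,u_2,\dots)$ is a finite sequence of reals with sum $U$, then
Newton's formulae give
\begin{equation}\label{newton}
 \sum_i u_i(2u_i-U)^2=U\bigl(U^2-4\sigma_2(u)\bigr)+12\,\sigma_3(u).
\end{equation}

\subsection{Defect invariants.}
Fix a positive integer $p$. Let $G$ be a graph whose vertices are
partitioned into independent sets $V_1,\dots,V_r$, the {\sl parts}.
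Its {\sl excesses\/} are the integers $x_i=|V_i|-p$. Its {\sl defect
graph\/} $H$ has as edges the non-adjacent pairs of vertices from
different parts. A set of vertices is {\sl transversal\/} if it meets
each part at most once, and a set $F$ of edges of $H$ is transversal
if the set $V(F)$ of their ends is. Define
\[ \Omega(G;z)=\sum_j\Omega_j(G)\,z^j
   =(1-pz)^r\,C\Bigl(G;\frac z{1-pz}\Bigr). \]
For given $p$ and $r$, the $\Omega_j$ are linear combinations of the
clique numbers, and they determine these numbers.

\begin{lemma}\label{L:omega}
With the sum taken over all transversal $F\subseteq E(H)$,
\begin{equation}\label{expand}
 \Omega(G;z)=\sum_F(-1)^{|F|}z^{|V(F)|}
  \prod_{i\,:\,V_i\cap V(F)=\emptyset}(1+x_iz).
\end{equation}
Moreover, if $v\in V_1$, and $\lk v$ is given the $r-1$ parts
inherited from $V_2,\dots,V_r$, then
\begin{equation}\label{split}
 \Omega(G;z)=\Omega(G-v;z)+z\,\Omega(\lk v;z).
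\end{equation}
\end{lemma}

\begin{proof}
The cliques are the transversal vertex sets containing no edge of $H$.
By inclusion and exclusion, $C(G;t)$ is the sum of the terms
$(-1)^{|F|}t^{|V(F)|}\prod(1+|V_i|t)$, with the same ranges as in
\eqref{expand}. For $t=z/(1-pz)$ we have
$1+|V_i|t=(1+x_iz)/(1-pz)$, and \eqref{expand} follows. The same
substitution turns $C(G;t)=C(G-v;t)+t\,C(\lk v;t)$ into \eqref{split}.
\end{proof}

Call a graph $G$ a {\sl $(p,D,w)$ realiser\/} if
\begin{equation}\label{target}
 C(G;t)=(1+pt)^m-Dt^2(1+pt)^{m-2}+wt^3(1+pt)^{m-3}.
\end{equation}
If $G$ has $m$ parts, this says that $\Omega(G;z)=1-Dz^2+wz^3$.

\subsection{Complexes.}
A 2-dimensional complex with $f_0$ vertices, $f_1$ edges, and $f_2$
triangles has the {\sl $h$-vector\/}
\begin{equation}\label{hvec}
 (1,\ f_0-3,\ f_1-2f_0+3,\ f_2-f_1+f_0-1).
\end{equation}
When $h$-vectors and face vectors are compared, the latter include the
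entry $1$ for the empty face, and final zeros are ignored.

A complex of dimension $d-1$ is {\sl balanced\/} if its graph is
$d$-colourable. A pure complex is {\sl vertex decomposable\/} if it is
a simplex, or has a vertex whose link and deletion are vertex
decomposable, the deletion being of full dimension. Connected graphs,
viewed as complexes, are vertex decomposable, and so are cones over
vertex decomposable complexes. Vertex decomposable complexes are
shellable \cite{PB}, and hence Cohen--Macaulay over every field.

\subsection{Computation.}
Integers are written in binary. An instance of {\sc Partition}
consists of positive integers $s_1,\dots,s_n$. It is {\sl solvable\/}
if $\sum_j\varepsilon_js_j=0$ for some signs $\varepsilon_j=\pm1$.
Deciding solvability is NP-complete \cite{K}. The Riemann hypothesis
for Dirichlet $L$-functions is abbreviated GRH. It is assumed only
where this is stated.

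\section{Two stepwise constructions.}

The first construction starts from the complete $m$-partite graph with
parts of size $p$, and removes stars one at a time. A star of {\sl
type $(\alpha,\beta)$} has its centre in $V_1$, $\alpha$ leaves in
$V_2$, and $\beta$ leaves in $V_3$.

\begin{lemma}\label{L:stars}
Let $(\alpha_i,\beta_i)$ be finitely many pairs of non-negative
integers, and put $D=\sum_i(\alpha_i+\beta_i)$ and
$w=\sum_i\alpha_i\beta_i$. Then there is a $(p,D,w)$ realiser for each
$p>D$.
\end{lemma}

\begin{proof}
Discard any pairs $(0,0)$. As $p>D$, there is room for vertex disjoint
stars of the given types. Remove their edges. All excesses vanish, and
the transversal sets of removed edges are the empty set, the $D$
single edges, and the $w$ pairs which join a centre to one leaf in
$V_2$ and one in $V_3$. Now apply \eqref{expand}.
\end{proof}

The second construction adds vertices one at a time. For $p\ge5$, let
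$B$ be the following bipartite graph. It has four vertices
$b_1,\dots,b_4$; a vertex $a_1$ adjacent to all four; a vertex $a_2$
adjacent to $b_1,b_2,b_3$; a vertex $a_3$ adjacent to $b_3,b_4$; and
$p-5$ further vertices, adjacent to $b_1$ only. Thus $B$ has $p+2$
vertices and $p+4$ edges, and $B$, $B-a_1$, and $B-a_2$ all are
connected.

Add $p+1$ pairwise non-adjacent new vertices: first $p-2$ with link
$B$, then two with link $B-a_1$, and finally one with link $B-a_2$.
Let $\Delta_p$ be the complex of cliques of the resulting graph.

\begin{lemma}\label{L:delta}
$\Delta_p$ is a balanced and vertex decomposable flag complex of
dimension~$2$, with $h$-vector $(1,\,2p,\,p^2,\,3p-8)$.
\end{lemma}

\begin{proof}
Two colours suffice for $B$, and a third for the new vertices. After
the first step, the complex is a cone over a connected graph. Each
later step adds a vertex whose link is a connected graph with at least
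one edge. This preserves purity and vertex decomposability. Since
$a_1$ and $a_2$ have valencies $4$ and $3$ in $B$,
\begin{align*}
 f_0&=2p+3,\\
 f_1&=(p+4)+(p+1)(p+2)-3=p^2+4p+3,\\
 f_2&=(p+1)(p+4)-(4+4+3)=p^2+5p-7 .
\end{align*}
Insert these values in \eqref{hvec}.
\end{proof}

\section{The main results.}

The only result needed from extremal graph theory is the following
sharpening of Tur\'an's theorem \cite{Br}; see also \cite{KP}.

\begin{proposition}[Brouwer]\label{P:brouwer}
Let $p\ge3$. A $K_{m+1}$ free graph with $mp$ vertices and at least
$\binom m2p^2-p+2$ edges is $m$-colourable.
\end{proposition}

The graphs in this range thus look very simple. Nevertheless, their
clique vectors are hard to recognise.

\begin{theorem}\label{T:hard}
For each fixed $m\ge3$, there is a randomised polynomial time
algorithm which transforms an instance $s_1,\dots,s_n$ of {\sc
Partition} into a vector $\mathbf c\in\mathbb Z^m$, with the following
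properties.

$(a)$ If the instance is solvable, then always $\mathbf c\in\F_m$.

$(b)$ If it is not, then $\mathbf c\notin\F_m$ with probability at
least $1-2^{-n}$.

\noindent If GRH holds, there is also a deterministic algorithm for
which $\mathbf c\in\F_m$ exactly when the instance is solvable.
\end{theorem}

\begin{corollary}\label{C:noKK}
Let $m\ge3$. If $\F_m$ belongs to $\coNP$, and in particular if it can
be recognised in polynomial time, then $\NP=\coNP$.
\end{corollary}

\begin{proof}
By $(a)$ and $(b)$, an instance is unsolvable if and only if some
choice of random bits yields $\mathbf c\notin\F_m$. These bits,
together with a certificate for $\mathbf c\notin\F_m$, would certify
unsolvability. Thus an NP-complete problem would belong to $\coNP$.
\end{proof}

The second theorem refutes the conjecture of Constantinescu and
Varbaro, even for balanced and vertex decomposable complexes.

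\begin{theorem}\label{T:cv}
For $p\ge12$, no graph has $2p$ vertices, $p^2$ edges, and $3p-8$
triangles. Hence, in each dimension $\ge2$, there are infinitely many
balanced and vertex decomposable flag complexes whose $h$-vectors are
not face vectors of flag complexes.
\end{theorem}

The first of these examples is $\Delta_{12}$, with $h$-vector
$(1,24,144,28)$. Both theorems are proved in section~\ref{S:proofs}.

\section{Preparatory lemmata.}

The first two lemmata concern graphs, and the last two concern
integers.

\begin{lemma}\label{L:est}
Let $G$ have at most $m$ parts, and let $\kappa\ge1$. Suppose that
$e(H)\le\kappa$ and that $|x_i|\le3\sqrt\kappa$ for all $i$. Let $S_j$
be the number of transversal stars with $j$ edges in $H$. Then
\[ \Omega_3(G)=S_2+O(\kappa^{3/2})\quad\text{and}\quad
   \Omega_4(G)=-S_3+O(\kappa^{5/2}). \]
In particular, $\Omega_3(G)=O(\kappa^2)$ and
$\Omega_4(G)=O(\kappa^3)$.
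\end{lemma}

\begin{proof}
By \eqref{expand}, a set $F$ with $|V(F)|=i\le j$ contributes
$O(\kappa^{(j-i)/2})$ to $\Omega_j$. There is one $F$ with $i=0$, and
there are at most $\kappa$ with $i=2$. Those with $i=3$ are the
$S_2\le\kappa^2$ stars and $O(\kappa^{3/2})$ triangles. An $F$ with
$i=4$ either is one of the $S_3\le\kappa^3$ stars, or contains two
disjoint edges. There are $O(\kappa^2)$ of the latter kind. Add up the
contributions.
\end{proof}

The next lemma is an approximate converse of lemma~\ref{L:stars}. When
$w$ is close to $D^2/4$, one star accounts for almost all of $D$ and
$w$.

\begin{lemma}\label{L:structure}
There is a positive integer $\lambda$, depending only on $m$, with the
following property. Let $K\ge1$, $D\ge\lambda K^2$, $p\ge D+2$, and
$w\ge D^2/4-KD$. If there is a $(p,D,w)$ realiser, then there are
integers $\alpha$ and $\beta$ with
\[ 0\le D-\alpha-\beta\le\lambda K\quad\text{and}\quad
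   |w-\alpha\beta|\le\lambda K^2 . \]
\end{lemma}

\begin{proof}
None of the implied constants below depends on $\lambda$, which is
chosen last. We may thus assume that $D$ is large. Note that
$K\le\sqrt D$.

By \eqref{target}, a realiser $G$ is $K_{m+1}$ free, and has $mp$
vertices and $\binom m2p^2-D$ edges. By proposition~\ref{P:brouwer},
it can be given $m$ parts. Then $\Omega_1=0$, $\Omega_2=-D$,
$\Omega_3=w$, and $\Omega_4=0$. By \eqref{expand}, the first two
equations say that
\[ \sum_ix_i=0\quad\text{and}\quad D=\mu+e(H),\quad\text{where }
   \mu=\tfrac12\sum_ix_i^2 . \]
As the $x_i$ are integers with sum $0$, each of them satisfies
$|x_i|\le\mu$, as well as $|x_i|\le\sqrt{2\mu}$. Let $v$ be a vertex
of maximal valency in $H$, say $v\in V_1$, and put
\[ \kappa=1+D-d_H(v)=1+\mu+e(H-v). \]

\medskip
\underline{A rough bound for $\kappa$}: Lemma~\ref{L:est}, with $D$ in
the place of $\kappa$, gives
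\[ S_2\ge D^2/4-O(D^{3/2})\quad\text{and}\quad S_3=O(D^{5/2}). \]
Let $S_j(y)$ count the stars with centre $y$. This is $\sigma_j$ of
the numbers of $H$ neighbours of $y$ in the various parts. These
numbers are non-negative, so that \eqref{newton} yields
\[ S_2(y)\le d_H(y)^2/4+3S_3(y)/d_H(y)\qquad\text{if }d_H(y)>0. \]
At most $2D^{1/4}$ vertices have $d_H(y)\ge D^{3/4}$. They span at
most $2\sqrt D$ edges of $H$, so their valencies add up to at most
$D+2\sqrt D$. Their total contribution to $S_2$ therefore is at most
$d_H(v)D/4+O(D^{7/4})$. The other vertices contribute at most
$\frac12\sum d_H(y)^2\le D^{7/4}$. Comparing with the lower bound for
$S_2$, we find that
\begin{equation}\label{rough}
 \kappa=O(D^{3/4}).
\end{equation}

\medskip
\underline{Splitting off $v$}: Let the parts of $\lk v$ have the sizes
$p-u_2,\dots,p-u_m$. Thus $u_i+x_i$ is the number of $H$ neighbours of
$v$ in $V_i$, whence $-\sqrt{2\kappa}\le u_i=O(D)$. The sum of the
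$u_i$ is $U=d_H(v)+x_1$. Since $x_1\le\mu\le\kappa-1$,
\begin{equation}\label{U}
 0\le D-U=\kappa-1-x_1=\kappa+O(\sqrt\kappa).
\end{equation}
In particular, $D/2\le U\le D$.

Lemma~\ref{L:est} applies to $G-v$ with our $\kappa$. The defect graph
of $\lk v$ has fewer than $\kappa$ edges, so that \eqref{expand} gives
\[ \Omega_2(\lk v)=\sigma_2(u)+O(\kappa)\quad\text{and}\quad
   \Omega_3(\lk v)=-\sigma_3(u)+O(\kappa D). \]
Hence the coefficients of $z^3$ and $z^4$ in \eqref{split} show that
\begin{equation}\label{sigmas}
 \sigma_2(u)=w+O(\kappa^2)\quad\text{and}\quad
 \sigma_3(u)=O(\kappa D+\kappa^3).
\end{equation}
Insert \eqref{U}, \eqref{sigmas}, and the lower bound for $w$ in
\eqref{newton}. The result is
\begin{equation}\label{key}
 \frac1U\sum_iu_i(2u_i-U)^2\le4KD-2\kappa D+O(\sqrt\kappa\,D+\kappa^2).
\end{equation}
Each term of the sum is at least $-O(\sqrt\kappa\,D^2)$. Thus
$2\kappa\le4K+O(\sqrt\kappa+\kappa^2/D)$. By \eqref{rough},
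$\kappa^2/D=O(\kappa D^{-1/4})$, and since $D$ is large, it follows
that
\[ \kappa=O(K). \]

\medskip
\underline{Only two parts matter}: By \eqref{key} and the lower bound
for its terms, each $u_i(2u_i-U)^2$ now is $O(KD^2)$. If $u_i\le U/4$,
this gives $u_i=O(K)$. If $u_i>U/4$, it gives
$u_i=U/2+O(\sqrt{KD})=U/2+O(D^{3/4})$. As the $u_i$ add up to $U$,
exactly two of them are of the second kind. Call these $\alpha$ and
$\beta$, and let $\rho$ be the sum of the others. Then
\[ \sigma_2(u)=\alpha\beta+(\alpha+\beta)\rho+O(K^2)\quad\text{and}
   \quad\sigma_3(u)=\alpha\beta\rho+O(K^2D). \]
Here $\alpha\beta\ge D^2/64$, while $\sigma_3(u)=O(KD)$ by
\eqref{sigmas}. Hence $\rho=O(K^2/D)=O(1/\lambda)$. For large
$\lambda$, the integer $\rho$ therefore vanishes. Thus
$\alpha+\beta=U$ and $w=\alpha\beta+O(K^2)$. Together with \eqref{U},
this proves the lemma, once $\lambda$ exceeds the implied constants.
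\end{proof}

The construction in the next proof is that of Manders and Adleman
\cite{MA}, with the parameters adjusted so as to leave a margin
between $(a)$ and $(b)$.

\begin{lemma}\label{L:MA}
From an instance of {\sc Partition} one can compute, in polynomial
time, positive integers $Q$, $b$, and $c$, with $b\ge4Q$ and
$c\le Q^2/4$, such that the following hold.

$(a)$ If the instance is solvable, then $c=x^2+2b\ell$ for some
integers $x$ and $\ell$ with $x^2<c/100$.

$(b)$ If $c=x^2+bk$ for some integers $x$ and $k\ge0$, then the
instance is solvable.
\end{lemma}

\begin{proof}
Let $M$ be the least power of $2$ exceeding $\sum_js_j$. Let $\pi_j$
be the $j$th odd prime, and $q_j$ its least power exceeding $200nM^2$.
Put $Q=q_1\cdots q_n$ and $b=QM^2$.

The congruence $aQ/q_j\equiv s_j\pmod{2M}$ has two solutions with
$1\le a\le4M$. They differ by $2M$, so one of them is prime to
$\pi_j$. With that one, put $\theta_j=aQ/q_j$. Then $\theta_j$ is a
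unit modulo $q_j$, and is divisible by all the other $q_i$. Moreover,
$\Theta=\sum_j\theta_j<Q/100$. Let $c$ be the largest integer
$\le Q^2/4$ with
\[ c\equiv\Theta^2\pmod Q\quad\text{and}\quad c\equiv0\pmod{2M^2}. \]
Since $2b<Q^2/100$, we have $c>Q^2/5$.

For $(a)$, let $\sum_j\varepsilon_js_j=0$, and put
$x=\sum_j\varepsilon_j\theta_j$. Then $2M$ divides $x$, and
$x^2\equiv\theta_j^2\equiv\Theta^2\pmod{q_j}$ for each $j$. Thus $2b$
divides $c-x^2$. Furthermore, $x^2\le\Theta^2<c/100$.

For $(b)$, note that $M$ divides $x$, and that
$x^2\equiv\theta_j^2\pmod{q_j}$. As $q_j$ is an odd prime power and
$\theta_j$ is a unit, $x\equiv\varepsilon_j\theta_j\pmod{q_j}$ for
some sign $\varepsilon_j$. Hence
$x\equiv\sum_j\varepsilon_j\theta_j\pmod Q$. The two sides are equal,
since $|x|\le Q/2$ and $\Theta<Q/2$. Thus $M$ divides
$\sum_j\varepsilon_js_j$, which therefore is $0$.
\end{proof}

Lemma~\ref{L:structure} leaves an error term, which will be made
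harmless by rescaling. Given positive integers $Q$ and $E$, call an
integer $N\ge E$ {\sl good\/} if
\[ |j^2-4N^2r|>E \]
for all integers $j$, and all integers $r\le Q^2/4$ which are not
perfect squares. For negative $r$, the inequality is automatic.

\begin{lemma}\label{L:good}
$(a)$ If $X\ge E$, then all but at most $2EQ^2$ of the integers $N$
with $X\le N<2X$ are good.

$(b)$ If GRH holds, then a good $N$ can be computed from $Q$ and $E$
in polynomial time.
\end{lemma}

\begin{proof}
For $(a)$, fix a positive non-square $r$. If the inequality fails for
$N$ and some $j\ge0$, then $|j-2N\sqrt r|\le E/(2X\sqrt r)$. Suppose
that it fails for two values of $N$, with difference $\delta>0$. Then
some integer $i$ has $|i-2\delta\sqrt r|\le E/(X\sqrt r)\le1$, whence
\[ 1\le|i^2-4\delta^2r|\le\frac E{X\sqrt r}\,(4\delta\sqrt r+1)
   \le\frac{5E\delta}X . \]
Thus $\delta\ge X/(5E)$, and at most $5E$ values of $N$ fail for this
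$r$. There are at most $Q^2/4$ values of $r$.

For $(b)$, recall that under GRH each non-principal Dirichlet
character modulo $q$ takes a value other than $0$ and $1$ at some
positive integer of size $O(\log^2q)$ \cite{Ba}. Apply this to the
Kronecker symbols $\bigl(\frac{4y}{\cdot}\bigr)$. If $R$ is the
product of the odd primes up to a suitable multiple of $\log^2(4E)$,
then each non-square $y$ with $|y|\le E$ is a quadratic non-residue
modulo some prime factor of $R$. Take $N=2^sR$, with $s$ minimal such
that $2^s>2EQR$.

Suppose that $y=j^2-4N^2r$ has $|y|\le E$, where $j\ge0$ and
$r\le Q^2/4$ is a positive non-square. Then $y\ne0$ and
$y\equiv j^2\pmod R$, so $y=h^2$ with $1\le h\le E$. Now
$(j-h)(j+h)=4N^2r$, and both factors lie between $1$ and $3NQ$. Since
they differ by $2h$, one of them is divisible by a power of $2$ which
is at least $4^{s+1}/(2h)$. Hence $2\cdot4^s/E\le3\cdot2^sRQ$,
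contrary to the choice of $s$.
\end{proof}

\section{The proofs of the theorems.}\label{S:proofs}

\subsection{Theorem \ref{T:hard}.}
Given an instance of {\sc Partition}, compute $Q$, $b$, and $c$ as in
lemma~\ref{L:MA}. With $\lambda$ from lemma~\ref{L:structure}, put
$E=(\lambda+2)^2Q^2$. Let $X$ be the least power of $2$ which is at
least $2^{n+1}EQ^2$, and choose $N$ uniformly at random with
$X\le N<2X$. By lemma~\ref{L:good}, $N$ is good with probability at
least $1-2^{-n}$. Under GRH, compute a good $N$ instead. Put
\[ L=\Bigl\lfloor\frac c{2b}\Bigr\rfloor,\qquad D=2bN^2,\qquad
   w=b^2N^4-cN^2+L^2,\qquad p=D+2 . \]
Let $\mathbf c$ consist of the coefficients of $t,\dots,t^m$ in the
right hand side of \eqref{target}. All this takes polynomial time.

Since $c/(2b)\le Q$ and $N\ge E$, we have
\begin{equation}\label{ranges}
 L\le Q,\qquad D\ge\lambda Q^2,\qquad w\ge D^2/4-QD\ge0 .
\end{equation}
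The last entry of $\mathbf c$ is $p^{m-3}(p^3-Dp+w)>0$. Thus
$\mathbf c\in\F_m$ if and only if there is a $(p,D,w)$ realiser. It
remains to prove two implications.

\medskip
\underline{If the instance is solvable, there is a realiser}: Take $x$
and $\ell$ as in lemma~\ref{L:MA}~$(a)$. Then $\ell\ge1$ and
$0.99L\le\ell\le L$. Hence $g=L^2-\ell^2$ satisfies
$0\le g<\ell^2/16$. Put $a=\lfloor\sqrt g\rfloor$, and consider the
three pairs
\[ (bN^2-\ell+Nx,\ bN^2-\ell-Nx),\qquad(a,a),\qquad(1,\ g-a^2). \]
Their entries are non-negative, since $b\ge4Q$ and $\ell,|x|\le Q$.
The first pair has the sum $D-2\ell$ and the product
\[ (bN^2-\ell)^2-N^2x^2=b^2N^4-cN^2+\ell^2=w-g . \]
The products of the other two pairs add up to $g$, and their entries
add up to at most $4a+1\le2\ell$. With a fourth pair of the form
$(a',0)$, the total of all entries becomes $D$.
Lemma~\ref{L:stars} now supplies a realiser, whether or not $N$ is
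good.

\medskip
\underline{If there is a realiser and $N$ is good, the instance is
solvable}: By \eqref{ranges}, lemma~\ref{L:structure} applies with
$K=Q$. With the resulting $\alpha$ and $\beta$, put
$k=D-\alpha-\beta$, $j=\alpha-\beta$, and $r=c-bk$. We have
$j^2=(D-k)^2-4\alpha\beta$, $D^2-4w=4cN^2-4L^2$, and $2Dk=4bkN^2$.
Therefore
\[ |j^2-4N^2r|=|k^2-4L^2+4(w-\alpha\beta)|
   \le(\lambda^2+4+4\lambda)Q^2=E . \]
Since $k\ge0$, we have $r\le c\le Q^2/4$. As $N$ is good, $r$ must be
a perfect square. By lemma~\ref{L:MA}~$(b)$, the instance is solvable.
\hfill$\square$

\subsection{Theorem \ref{T:cv}.}
Suppose that $G$ has $2p$ vertices, $p^2$ edges, and $T=3p-8$
triangles, where $p\ge12$. We first find a large cut, by the averaging
argument in \cite{EFPS}. The number of edges leaving the neighbourhood
of $v$ is $\sum_{y\in\lk v}d(y)-2e(\lk v)$, where the first term is
the {\sl second valency\/} of \cite{B}. The average over all $v$ is
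\[ \frac1{2p}\Bigl(\sum_yd(y)^2-6T\Bigr)\ge p^2-\frac{3T}p>p^2-9 . \]
Hence the vertices can be divided into two sides, of sizes $p+a$ and
$p-a$ with $a\ge0$, such that only $j\le8$ edges are {\sl inner},
i.e., lie within a side. Let $s$ be the number of {\sl missing pairs},
i.e., of non-adjacent pairs with one vertex on each side. Counting
edges gives
\[ j=a^2+s . \]

For an inner edge $f$, let $\tau(f)$ be the number of triangles formed
by $f$ and a vertex on the opposite side. Then $T$ is the sum of the
$\tau(f)$ and of the number of triangles with three inner edges. Each
missing pair spoils at most one of the potential triangles on $f$, so
\begin{equation}\label{tau}
 \tau(f)\ge p-a-s\ge p-j .
\end{equation}

\medskip
$\underline{4\le j\le8}$: Then $T\ge j(p-j)\ge4(p-4)>3p-8$.

\medskip
$\underline{j\le2}$: Then $a\le1$, and $T\le2(p+1)<3p-8$.

\medskip
$\underline{j=3}$: Now $(a,s)$ is $(0,3)$ or $(1,2)$, and
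$T=3(p-3)+1$. Call $f$ {\sl tight\/} if $\tau(f)=p-3$. By \eqref{tau},
two inner edges $f$ and $f'$ are tight, and the third one has
$\tau(f'')\le p-2$. For a tight edge, the opposite side has $p-a$
vertices, every missing pair meets the edge, and the missing pairs
have $s$ different ends on the opposite side.

If $f$ and $f'$ were on different sides, then $a=0$ and $s=3$, and
the three different ends opposite to $f$ would all belong to $f'$.
This is impossible. So $f$ and $f'$ are on the same side, and all
missing pairs contain their unique common vertex $y$.

If $f''$ contains $y$, then it is tight as well. The inner edges then
form a star, and $T=3p-9$. If $f''$ is on the side of $y$ but avoids
$y$, then $\tau(f'')=p-a\ge p-1$. If $f''$ is on the other side, then
only $y$ can fail to complete a triangle with it, and again
$\tau(f'')\ge p-1$. Each alternative is a contradiction.

\medskip
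Thus $G$ does not exist. By lemma~\ref{L:delta}, the complexes
$\Delta_p$ with $p\ge12$ prove the second statement in dimension~$2$.
Taking a cone raises the dimension by one, preserves the other stated
properties, and only appends a zero to the $h$-vector.
\hfill$\square$

\section{The reach of the results.}

Both theorems start in the lowest possible dimension. By Mantel's
theorem, $\F_2$ consists of the pairs of positive integers with
$c_2\le c_1^2/4$. Likewise, a connected triangle free graph with
$n\ge2$ vertices and $e$ edges has the $h$-vector $(1,n-2,e-n+1)$.
Here $0\le e-n+1\le(n-2)^2/4$, so this is the face vector of a
bipartite graph.

\smallskip
The gaps behind theorem~\ref{T:hard} do not depend on any hypothesis.
For instance, let $D$ be large and $p\ge D+2$. By
lemma~\ref{L:structure} with $K=1$, only $O(\sqrt D)$ of the integers
$w$ between $D^2/4-D$ and $D^2/4$ admit a $(p,D,w)$ realiser. By
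lemma~\ref{L:stars}, this is the right order of magnitude.

Randomness, or GRH, is used only for finding a good $N$, and
corollary~\ref{C:noKK} does not assume GRH. I have not proved
NP-hardness under deterministic reductions without GRH. Nor do I know
whether $\F_3$ belongs to $\NP$, since a graph may be exponentially
larger than its clique vector.

\smallskip
Finally, the conjecture of Constantinescu and Varbaro would have
implied a conjecture of Kalai, that each Cohen--Macaulay flag complex
has the face vector of a balanced Cohen--Macaulay complex (see
\cite{Z}). The complexes $\Delta_p$ are themselves balanced, so
theorem~\ref{T:cv} does not conflict with that weaker statement.

\end{document}
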